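\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\krv}{\mathfrak{krv}_2}
\newcommand{\DMR}{\mathrm{DMR}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\zm}{\zeta^{\mathfrak m}}

\title{On Zagier's formula and the double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zagier's evaluation of $\zeta(2,\ldots,2,3,2,\ldots,2)$ is the analytic
input to Brown's theorem on mixed Tate motives over $\mathbb Z$. We show
that it is a formal consequence of the regularized double shuffle
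relations, in every weight, and so is the duality relation for these
values. In linearized form, both identities hold on the whole
Kashiwara-Vergne Lie algebra. The proof attaches to a Kashiwara-Vergne
derivation a function on Fuchsian systems with three singular points, and
computes this function on certain non-rigid systems by means of the middle
convolution.
\end{abstract}

\section{Introduction}

For an index $\bk=(k_1,\ldots,k_r)$ of positive integers with $k_r\ge 2$,
the multiple zeta value is
$$\zeta(\bk)=\sum_{0<n_1<\cdots<n_r} n_1^{-k_1}\cdots n_r^{-k_r}.$$
A product of two such numbers can be expanded either as a series or as an
iterated integral. Comparing the two expansions, also in the divergent
cases, gives the {\em regularized double shuffle relations}. These are
conjectured to imply all algebraic relations among multiple zeta values,
see \cite{IKZ} and \cite{Racinet}. In particular, they should imply every
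identity which has been proved by other means. This is known for the
derivation relations \cite{IKZ}, the Ohno-Zagier relation \cite{LiOZ} and
various sum formulas and evaluations \cite{LQ}. It is open for the duality
relation, see \cite{KM}, Section 7.2.\\

Write $\{2\}^a$ for $a$ consecutive entries $2$, and put
$$c^r_{a,b}:=2(-1)^r\left[\binom{2r}{2a+2}
-(1-2^{-2r})\binom{2r}{2b+1}\right].$$
Zagier \cite{Zagier} proved that
\begin{equation}\label{zagier}
\zeta(\{2\}^a,3,\{2\}^b)=\sum_{r=1}^{a+b+1}
c^r_{a,b}\,\zeta(2r+1)\,\zeta(\{2\}^{a+b+1-r}).
\end{equation}
Brown's proof of Hoffman's conjecture \cite{Brown} rests on the $2$-adic
properties of these coefficients. Zagier's argument uses interpolation of
entire functions, and Li \cite{Li} gave another one using transformations
of ${}_3F_2$-series.

Brown lifted (\ref{zagier}) to motivic multiple zeta values, and Terasoma
\cite{Terasoma} proved it for all Drinfeld associators. By the recent proof
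of the Deligne-Drinfeld conjecture (\cite{OpenAI}, see also
\cite{Willwacher}, \cite{Hirose}), the associator equations in fact imply
all motivic relations. Associators satisfy the double shuffle relations
\cite{Furusho}, but the converse is open, so these results do not apply to
an arbitrary solution of the double shuffle relations. For such solutions,
Burmester, Confurius and K\"uhn \cite{BCK} carry out Brown's argument under
the conjecture that the double shuffle Lie algebra $\dmr$ is free on one
generator in each odd weight $\ge 3$. To our knowledge, the following
problem has not been solved unconditionally:\\

\noindent{\bf Problem 1:} Deduce Formula (\ref{zagier}) from the
regularized double shuffle relations.\\

The Lie algebra $\dmr$ embeds into the Kashiwara-Vergne Lie algebra $\krv$
of Alekseev and Torossian \cite{AT}. In degrees $\ge3$, the latter is also
expected to coincide with the motivic Lie algebra. So one is led to\\

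\noindent{\bf Problem 2:} Show that the linearization of (\ref{zagier})
holds on $\krv$.\\

We solve both problems. The answer to the first one is proved in Section
\ref{formula}:

\begin{thm}\label{main1}
Let $R$ be a commutative $\QQ$-algebra and let $Z(\bk)\in R$ be a family
which satisfies the regularized double shuffle relations. Then, for all
$a,b\ge0$,
$$Z(\{2\}^a,3,\{2\}^b)=Z(\{2\}^b,1,\{2\}^{a+1})
=\sum_{r=1}^{a+b+1}c^r_{a,b}\,Z(2r+1)\,Z(\{2\}^{a+b+1-r}).$$
\end{thm}

The first equality is the duality relation for these indices. We do not
obtain the duality relation for arbitrary indices.\\

For Problem 2, let $(f|w)$ denote the coefficient of a word $w$ in a
noncommutative series $f$ in $x,y$, and set
$$w(\bk):=x^{k_r-1}y\cdots x^{k_1-1}y,\qquad
Z_f(\bk):=(-1)^r(f|w(\bk)).$$
Let $e(w)$ be the number of pairs of equal adjacent letters in $w$. The
{\em block degree} of $w$ is $e(ywx)$, compare \cite{Charlton} and
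\cite{Keilthy}. The words of $(\{2\}^a,3,\{2\}^b)$ and of
$(\{2\}^b,1,\{2\}^{a+1})$ have block degree one. A homogeneous element of
$\krv$ is a pair $(\psi,\chi)$ of Lie polynomials, see Definition
\ref{kvdef}. In Sections \ref{block} and \ref{linear} we prove:

\begin{thm}\label{main2}
Let $(\psi,\chi)\in\krv$ be homogeneous of degree $n\ge3$.

i) If $Z_\psi(n)=0$, then every word occurring in $\psi$ has block degree
at least two.

ii) If $n=2r+1$ and $a+b+1=r$, then
$$Z_\psi(\{2\}^a,3,\{2\}^b)=Z_\psi(\{2\}^b,1,\{2\}^{a+1})
=c^r_{a,b}\,Z_\psi(2r+1).$$
\end{thm}

Everything is deduced from part i), whose proof goes as follows. The pair
$(\psi,\chi)$ has a Hamiltonian $H$, which is a trace polynomial in two
matrices, i.e., a function on Fuchsian systems with three singular points.
If $Z_\psi(n)=0$, then $H$ is invariant under the additive form \cite{DR1}
of Katz' middle convolution \cite{Katz}. Katz' reduction of the rank then
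shows that $H$ vanishes on certain rigid systems. This does not suffice,
because the terms with the factor $1-2^{-2r}$ in (\ref{zagier}) belong to
non-rigid systems of rank four. But some of these systems carry an
involution exchanging two singular points, and on those $H$ depends only
on the local exponents. Two middle convolutions connect the systems we
need with tensor products of two systems of rank two, where $H$ vanishes
since $\psi$ and $\chi$ are Lie polynomials.

The link between convolution and the double shuffle relations goes back to
Deligne and Terasoma, see \cite{Markarian}. The combination of Euler
transformations with a tensor square is modelled on Anderson's evaluation
of the Selberg integral \cite{Anderson}.

\section{Trace polynomials and the middle convolution}\label{trace}

In this section we describe how the middle convolution acts on traces of
words in two matrices.\\

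Throughout, $E:=\QQ x\oplus\QQ y$, $z:=-x-y$ and
$A:=\QQ\langle x,y\rangle$. The projection $A\to A/[A,A]$ is denoted by
$\tr$. Its target has the cyclic words in $x,y$ as a basis. A {\em trace
polynomial} is a homogeneous element $H$ of $A/[A,A]$. It can be evaluated
at a pair $(X,Y)$ of complex square matrices of the same size. Scalars are
identified with scalar matrices.

\subsection{Evaluation at Okubo matrices}\label{okubo}

A matrix {\em of type} $(n_1,n_2)$ is a complex block matrix
$B=(B_{ij})_{i,j=1,2}$, where $B_{ij}$ has size $n_i\times n_j$. Writing
$x_1=x$, $x_2=y$, we define $H[B]$ by linear extension of
$$\tr(x_{i_1}\cdots x_{i_m})[B]
:=\tr(B_{i_1i_2}B_{i_2i_3}\cdots B_{i_mi_1}).$$
If $B_{ij}=P_iQ_j$ for linear maps $Q_i:\CC^{n_i}\to V$ and
$P_i:V\to\CC^{n_i}$, then
\begin{equation}\label{factor}
H[B]=H(Q_1P_1,Q_2P_2).
\end{equation}
We use this in both directions. A pair of matrices of ranks at most
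$n_1,n_2$ gives a matrix of type $(n_1,n_2)$, and a block matrix of rank
at most $n$ gives a pair of $n\times n$-matrices.\\

\noindent{\bf Remark:} Factor the residues of a Fuchsian system through
their images, replace the resulting matrix $B$ by $B+\nu$, and factor
$B+\nu$ through its image. For $\nu\ne0$ this is the additive middle
convolution $mc_\nu$ of Dettweiler and Reiter, written in Okubo normal
form, see \cite{DR1}, Appendix A, and \cite{DR2}, Sections 5 and 7.\\

For a bilinear map $\circ:E\times E\to E$, for $m\ge2$ and $e_i\in E$, put
\begin{align*}
d_\circ\tr(e_1\cdots e_m):={}&\sum_{i=1}^{m-1}
\tr(e_1\cdots(e_i\circ e_{i+1})\cdots e_m)\\
&+\tr((e_m\circ e_1)e_2\cdots e_{m-1}).
\end{align*}
If $u,v$ is a basis of $E$, then $d_{u,v}$ denotes this operator for the
product $u\circ u=u$, $v\circ v=v$, $u\circ v=v\circ u=0$.

\begin{lemma}\label{shift}
If $d_{x,y}H=0$, then $H[B+\nu]=H[B]$ for all $B$ and all $\nu\in\CC$.
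\end{lemma}

\begin{proof}
Differentiation with respect to $\nu$ removes one diagonal factor
$B_{ii}+\nu$ in all possible ways. On the cyclic word, this replaces one
pair $x_ix_i$ by $x_i$. Hence
$\frac{d}{d\nu}H[B+\nu]=(d_{x,y}H)[B+\nu]=0$.
\end{proof}

\subsection{Trace polynomials of Lie type}

\begin{defn}
A trace polynomial of degree $m\ge4$ is {\em of Lie type} if it is a sum
of terms $\tr(u\psi)$, where $u\in E$ and $\psi$ is a Lie polynomial of
degree $m-1$. It is called {\em invariant} if, in addition, it is
annihilated by $d_{x,y}$.
\end{defn}

For a linear form $\ell$ on $E$, let $\delta_\ell$ be the derivation of
$A$ with $\delta_\ell(u)=\ell(u)$ for $u\in E$. It acts on $A/[A,A]$.

\begin{lemma}\label{lie}
Let $H$ be of Lie type and of degree $m$.

i) One has $\delta_\ell H=0$ for all $\ell$, and $H(X+s,Y+t)=H(X,Y)$ for
$s,t\in\CC$.

ii) If $X$ and $Y$ commute, then $H(X,Y)=0$. In particular, $\tr(x^m)$ and
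$\tr(y^m)$ do not occur in $H$.

iii) If $(X,Y)$ has size $n$ and $(X',Y')$ has size $n'$, then
$$H(X\otimes1+1\otimes X',\,Y\otimes1+1\otimes Y')
=n'H(X,Y)+nH(X',Y').$$

iv) Reversal of all words multiplies $H$ by $(-1)^m$.

v) One has $d_{x,y}H=d_{y,z}H$.
\end{lemma}

\begin{proof}
Let $\psi$ be a Lie polynomial of degree $m-1\ge2$. It is a sum of
commutators, so $\tr(\psi)=0$. It is annihilated by $\delta_\ell$, is
unchanged by adding scalars to its arguments, and vanishes on commuting
arguments. Its value on the pair in iii) is
$\psi(X,Y)\otimes1+1\otimes\psi(X',Y')$, and reversal multiplies it by
$(-1)^{m-2}$. This gives i)--iv).

Let $*$ and $\circ$ be the products which define $d_{x,y}$ and $d_{y,z}$.
From $x=-y-z$ one gets $x\circ x=-x$ and $x\circ y=y\circ x=-y$. Therefore
$$u*v-u\circ v=\ell(u)v+\ell(v)u,\qquad
\mbox{where }\ell(x)=1,\ \ell(y)=0.$$
So $d_{x,y}-d_{y,z}=2\delta_\ell$, and v) follows from i).
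\end{proof}

\section{Invariant trace polynomials in small rank}\label{small}

In this section, $H$ is an invariant trace polynomial of degree $m$. We
find several families of matrices on which $H$ vanishes, and deduce that
its lowest terms are zero (Subsection \ref{defect}).

\subsection{Rigid systems}

\begin{lemma}\label{rigid}
i) One has $H[B]=0$ if $B$ is of type $(1,1)$, and $H(X,Y)=0$ if $X,Y$ are
$2\times2$-matrices.

ii) One has $H[B]=0$ if $B$ is of type $(2,1)$ or $(1,2)$.

iii) One has $H[B]=0$ if $B$ is of type $(2,2)$ and one of its diagonal
blocks is zero.
\end{lemma}

\begin{proof}
i) By Lemma \ref{shift} we can assume that $B$ is singular. By
(\ref{factor}), $H[B]$ is then the value of $H$ at a pair of scalars,
which is zero. By Lemma \ref{lie} i) we can assume that $X$ and $Y$ are
singular. Then $H(X,Y)=H[B]$ for some $B$ of type $(1,1)$.

ii) We can assume that $B$ is singular. Then $H[B]$ is the value of $H$ at
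a pair of $2\times2$-matrices.

iii) Let $B_{22}=0$, the other case being symmetric. By continuity we can
assume that $B+\nu$ is singular for some $\nu\ne0$. Factoring $B+\nu$
through $\CC^3$ gives $H[B]=H(X,Y)$ with $X=Q_1P_1$, $Y=Q_2P_2$ and
$P_2Q_2=\nu$. Thus $Y/\nu$ is an idempotent of rank two, and $Y-\nu$ has
rank one. Since $X$ has rank at most two, ii) shows that
$H(X,Y)=H(X,Y-\nu)=0$.
\end{proof}

\subsection{Systems with an involution}\label{invol}

For $2\times2$-matrices $M,N$ we set
$$B(M,N):=\frac12\begin{pmatrix}M+N&M-N\\ M-N&M+N\end{pmatrix},
\qquad K(M,N):=H[B(M,N)].$$
Then
\begin{equation}\label{Ksym}
K(M+\nu,N+\nu)=K(M,N)=K(N,M).
\end{equation}
The first equality is Lemma \ref{shift}. The second one holds because each
monomial of $H[B]$ contains an even number of off-diagonal blocks.

The polynomial $K$ is invariant under simultaneous conjugation. By the
classical description of the invariants of two $2\times2$-matrices, it is
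a polynomial in $\tr M$, $\tr N$, $\det M$, $\det N$ and $\tr MN$. The
last of these can be replaced by
$$\det(M+N)=\det M+\det N+\tr M\tr N-\tr MN.$$

\begin{defn}
Let $h(m_1,m_2,n_1,n_2)$ denote the common value of $K$ on all pairs
$(M,N)$ such that $M$ has eigenvalues $m_1,m_2$, $N$ has eigenvalues
$n_1,n_2$, and $M+N$ is singular.
\end{defn}

Such pairs always exist, for example
$$M=\begin{pmatrix}m_1&1\\0&m_2\end{pmatrix},\qquad
N=\begin{pmatrix}n_1&0\\(m_1+n_1)(m_2+n_2)&n_2\end{pmatrix}.$$
So $h$ is a polynomial. It is symmetric in $m_1,m_2$ and in $n_1,n_2$, and
it is unchanged when these two pairs are exchanged.\\

The next lemma translates between $K$ and pairs of conjugate matrices. Let
$V=V_+\oplus V_-$ and let $\sigma$ act by $\pm1$ on $V_\pm$. The diagonal
blocks of an endomorphism $X$ of $V$ are denoted by $X_\pm$.

\begin{lemma}\label{dict}
Let $q_\pm:\CC^2\to V_\pm$ and $p_\pm:V_\pm\to\CC^2$ be linear maps, and
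$$X:=\frac12\begin{pmatrix}q_+\\q_-\end{pmatrix}
\begin{pmatrix}p_+&p_-\end{pmatrix},\qquad M:=p_+q_+,\qquad N:=p_-q_-.$$
Then $H(X,\sigma X\sigma)=K(M,N)$. The matrices $M$, $N$, $\frac12(M+N)$
have the same nonzero eigenvalues, with multiplicities, as $2X_+$, $2X_-$,
$X$, respectively. Every $X$ of rank at most two is of this form.
\end{lemma}

\begin{proof}
Write $X=QP$ with $P=\frac12(p_+\ p_-)$. Then
$\sigma X\sigma=(\sigma Q)(P\sigma)$, $PQ=\frac12(M+N)$ and
$P\sigma Q=\frac12(M-N)$. So the first claim is (\ref{factor}). The second
one follows from $2X_\pm=q_\pm p_\pm$ and $X=QP$. The last one is clear.
\end{proof}

One middle convolution gives a functional equation for $h$:

\begin{prop}\label{even}
The polynomial $h$ is even in each of its four variables.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $m_1$. Let $(M,N)$ be as in the
definition of $h$, and let $0,p$ be the eigenvalues of $\frac12(M+N)$.
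Take $V_+=\CC$ and $V_-=\CC^2$. Since $M-m_1$ is singular, there are
factorizations $M-m_1=p_+q_+$ and $N-m_1=p_-q_-$. Lemma \ref{dict} and
(\ref{Ksym}) give a $3\times3$-matrix $X$ with
$$K(M,N)=H(X,\sigma X\sigma)=H(X',\sigma X'\sigma),\qquad X':=X+m_1,$$
where the second equality is Lemma \ref{lie} i). The eigenvalues are as
follows:
$$\begin{array}{c|c|c|c}
 &2(\,\cdot\,)_+&2(\,\cdot\,)_-&\mbox{whole matrix}\\ \hline
X&m_2-m_1&n_1-m_1,\ n_2-m_1&0,\ -m_1,\ p-m_1\\
X'&m_2+m_1&n_1+m_1,\ n_2+m_1&m_1,\ 0,\ p
\end{array}$$
In particular $X'$ has rank at most two. Applying Lemma \ref{dict} to $X'$
gives $K(M,N)=K(M',N')$, where $M'$, $N'$ and $\frac12(M'+N')$ have the
eigenvalues
$$(0,\ m_2+m_1),\qquad(n_1+m_1,\ n_2+m_1),\qquad(m_1,\ p).$$
Hence $M'-m_1$ and $N'-m_1$ have the eigenvalues $(-m_1,m_2)$ and
$(n_1,n_2)$, and their sum is singular. By (\ref{Ksym}),
$K(M',N')=h(-m_1,m_2,n_1,n_2)$.
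\end{proof}

\subsection{Tensor products}

\begin{prop}\label{tensor}
The polynomial $h$ vanishes on the hyperplane $m_1+m_2=n_1+n_2$.
\end{prop}

\begin{proof}
Let $\alpha\ne0$ and $c,c'\in\CC$. The matrix
$$\xi_c:=\begin{pmatrix}c&\alpha^2-c^2\\1&-c\end{pmatrix}$$
has the eigenvalues $\pm\alpha$. On $V=\CC^2\otimes\CC^2$ consider
$$X:=\xi_c\otimes1+1\otimes\xi_{c'},\qquad
\sigma:=\sigma_0\otimes\sigma_0,\qquad\sigma_0:=\diag(1,-1).$$
Since
$\sigma X\sigma=\sigma_0\xi_c\sigma_0\otimes1
+1\otimes\sigma_0\xi_{c'}\sigma_0$,
Lemma \ref{lie} iii) and Lemma \ref{rigid} i) give $H(X,\sigma X\sigma)=0$.

The matrix $X$ is diagonalizable with eigenvalues $2\alpha,0,0,-2\alpha$,
so it has rank two. The off-diagonal entries of $\xi_c$ and $\xi_{c'}$
exchange $V_+$ and $V_-$. Therefore $X_+$ has the eigenvalues $\pm(c+c')$
and $X_-$ has the eigenvalues $\pm(c-c')$. Put $\lambda:=2(c+c')$ and
$\mu:=2(c-c')$. By Lemma \ref{dict}, $K$ vanishes at a pair $(M,N)$ for
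which $M$, $N$ and $\frac12(M+N)$ have the eigenvalues $\pm\lambda$,
$\pm\mu$ and $\pm2\alpha$. Adding $2\alpha$ to $M$ and $N$, we obtain
$$h(2\alpha+\lambda,\,2\alpha-\lambda,\,2\alpha+\mu,\,2\alpha-\mu)=0.$$
These points are dense in the hyperplane.
\end{proof}

\begin{cor}\label{nilp}
Let $S,C$ be $2\times2$-matrices, with $S$ nilpotent. Then
$$H\left[\begin{pmatrix}S&C\\C&S\end{pmatrix}\right]=0.$$
\end{cor}

\begin{proof}
The matrix is $B(M,N)$ for $M=S+C$ and $N=S-C$. The sum $M+N$ is singular
and has trace zero, so $m_1+m_2=-n_1-n_2$. By Propositions \ref{even} and
\ref{tensor},
$$K(M,N)=h(m_1,m_2,n_1,n_2)=h(m_1,m_2,-n_1,-n_2)=0.\qedhere$$
\end{proof}

\subsection{The terms of small defect}\label{defect}

The {\em defect} of a cyclic word in $x,y$ is the number of pairs of equal,
cyclically adjacent letters. It is the degree of the corresponding
monomial of $H[B]$ in the diagonal blocks of $B$.

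\begin{thm}\label{three}
Every cyclic word which occurs in an invariant trace polynomial has defect
at least three.
\end{thm}

\begin{proof}
Let $H_k$ be the part of $H$ of defect $k$. The families of block matrices
in Lemma \ref{rigid} and Corollary \ref{nilp} are stable under multiplying
both diagonal blocks by the same scalar. So each $H_k$ vanishes on them.

The cyclic words of defect at most one are $(xy)^k$, $x(xy)^k$ and
$y(xy)^k$. On matrices of type $(1,1)$ they give the distinct monomials
$(B_{12}B_{21})^k$, $B_{11}(B_{12}B_{21})^k$ and $B_{22}(B_{12}B_{21})^k$.
Hence $H_0=H_1=0$.

The defect is congruent to $m$ modulo $2$, so we can now assume that $m$
is even. Consider
$$B=\begin{pmatrix}S&C\\C&T\end{pmatrix},\qquad
C=\diag(\lambda_1,\lambda_2).$$
The cyclic words of length $m$ and defect two correspond bijectively to the
following monomials, where $i+j=m-2$:
\begin{align*}
&\tr(SC^iSC^j),\quad\tr(TC^iTC^j)&&(i,j\mbox{ even},\ 0\le i\le j),\\
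&\tr(SC^iTC^j)&&(i,j\mbox{ odd}).
\end{align*}
Thus
$$H_2[B]=\sum_{k,l=1}^2\Big(f(\lambda_k,\lambda_l)S_{kl}S_{lk}
+f'(\lambda_k,\lambda_l)T_{kl}T_{lk}
+g(\lambda_k,\lambda_l)S_{kl}T_{lk}\Big)$$
with polynomials $f,f',g$, where $f$ and $f'$ are symmetric, and $H_2=0$
if and only if $f=f'=g=0$. Reversal of words exchanges $i$ and $j$ in the
last family. By Lemma \ref{lie} iv), $g$ is symmetric too.

Lemma \ref{rigid} iii), applied to $T=0$ and
$S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, gives $f=0$.
In the same way $f'=0$. The vanishing of $H_2$ on matrices of type $(1,1)$
gives $g(\lambda,\lambda)=0$. Finally, Corollary \ref{nilp}, applied to
$S=T=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$, gives
$$g(\lambda_1,\lambda_1)+g(\lambda_2,\lambda_2)
-2g(\lambda_1,\lambda_2)=0.$$
So $g=0$.
\end{proof}

\section{The Kashiwara-Vergne Lie algebra}\label{kv}

In this section we apply Theorem \ref{three} to the Hamiltonian of a
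Kashiwara-Vergne derivation.

\subsection{Hamiltonians and the divergence}

We use the definition of \cite{AT}, with $y$ and $z$ as free generators.
For $f\in A$ without constant term, write $f=f_yy+f_zz$.

\begin{defn}\label{kvdef}
An element of $\krv$ of degree $n\ge3$ is a pair $(\psi,\chi)$ of Lie
polynomials of degree $n$ such that, for some $c\in\QQ$,
\begin{align}
[y,\psi]+[z,\chi]&=0,\label{kv1}\\
\tr(y\psi_y+z\chi_z)&=c\,\tr\big(y^n+z^n-(y+z)^n\big).\label{kv2}
\end{align}
Its {\em Hamiltonian} is $H:=\frac1{n+1}\tr(W)$, where $W:=y\psi+z\chi$.
\end{defn}

The passage to $H$ is due to Drinfeld \cite{Drinfeld}. The left hand side
of (\ref{kv2}) is the divergence of $(\psi,\chi)$. Its description below
as a contraction of $H$ is closely related to the description of the
Turaev cobracket in \cite{AKKN}.

By (\ref{kv1}), $W=\psi y+\chi z$. This says that the tensor
$W\in E^{\otimes(n+1)}$ is invariant under cyclic permutations. So a word
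in $x,y$ occurs in $W$ if and only if its cyclic class occurs in $H$. From
$W=-x\chi+y(\psi-\chi)$ one gets, for every word $w$,
\begin{equation}\label{coeff}
(\psi|w)=(W|yw)-(W|xw).
\end{equation}

\begin{prop}\label{ham}
Let $(\psi,\chi)\in\krv$ have degree $n\ge3$.

i) If $n$ is even, then $Z_\psi(n)=0$.

ii) If $Z_\psi(n)=0$, then the Hamiltonian $H$ is invariant.
\end{prop}

\begin{proof}
Clearly $H$ is of Lie type. Since $W$ is cyclically invariant, the $n+1$
terms in the definition of $d_{y,z}\tr(W)$ are equal. The term which
contracts the last letter with the first one is $\tr(y\psi_y+z\chi_z)$.
With Lemma \ref{lie} v) and (\ref{kv2}) we obtain
\begin{equation}\label{dH}
d_{x,y}H=c\,\tr\big(y^n+(-x-y)^n-(-x)^n\big).
\end{equation}

Let $\alpha:=(W|x^ny)$ and $\beta:=(W|yx^{n-1}y)$. These are the
coefficients of $\tr(x^ny)$ and $\tr(x^{n-1}y^2)$ in $H$. If $\ell(x)=0$
and $\ell(y)=1$, then $\alpha$ is the coefficient of $\tr(x^n)$ in
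$\delta_\ell H$. Hence $\alpha=0$, and $(\psi|x^{n-1}y)=\beta$ by
(\ref{coeff}). The coefficient of $\tr(x^{n-1}y)$ in $d_{x,y}H$ is
$(n-1)\alpha+\beta=\beta$. So (\ref{dH}) gives
$$-Z_\psi(n)=(\psi|x^{n-1}y)=(-1)^n\,nc,$$
and ii) follows. By Lemma \ref{lie} ii), $\tr(y^n)$ does not occur in
$d_{x,y}H$. For even $n$, its coefficient on the right hand side of
(\ref{dH}) is $2c$. This proves i).
\end{proof}

\subsection{The block degree}\label{block}

The following result contains Theorem \ref{main2} i):

\begin{thm}\label{blocktwo}
Let $(\psi,\chi)\in\krv$ have degree $n\ge3$ and let $Z_\psi(n)=0$. If a
word $w$ occurs in $\psi$, then $e(ywx)\ge2$ and $e(xwy)\ge2$.
\end{thm}

\begin{proof}
By (\ref{coeff}), there is a letter $u\in\{x,y\}$ such that $\tr(uw)$
occurs in $H$. The defect of this cyclic word is $e(uwu)$. It is at least
three by Proposition \ref{ham} and Theorem \ref{three}. Each of the words
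$ywx$ and $xwy$ is obtained from $uwu$ by changing one of the two end
letters, which lowers $e$ by at most one.
\end{proof}

\section{Applications to the double shuffle relations}\label{appl}

\subsection{The double shuffle torsor}\label{torsor}

We recall the definitions and the three known results which we need.

Let $R$ be a commutative $\QQ$-algebra and put $y_n:=-x^{n-1}y$. For
$\Phi\in R\langle\langle x,y\rangle\rangle$, let $\pi(\Phi)$ be the series
in $y_1,y_2,\ldots$ obtained by deleting all words which end in $x$, and
set
$$\Phi_*:=\exp\Big(\sum_{n\ge2}\frac{(-1)^n}{n}(\Phi|x^{n-1}y)\,y_1^n\Big)
\,\pi(\Phi).$$
The set $\DMR(R)$ consists of all $\Phi$ with constant term $1$ and without
linear terms such that $\Phi$ is group-like for the coproduct with $x,y$
primitive, and $\Phi_*$ is group-like for the coproduct
$y_n\mapsto\sum_{i+j=n}y_i\otimes y_j$, where $y_0=1$. A family $Z(\bk)$
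satisfies the {\em regularized double shuffle relations} if $Z=Z_\Phi$ for
some $\Phi\in\DMR(R)$, see \cite{Racinet} and \cite{IKZ}. (Our letter $y$
is the negative of the one in \cite{Racinet} and \cite{Schneps12}.)

For $n\ge3$, let $\dmr^n$ be the space of all $\psi\in A$ of degree $n$
such that $1+\varepsilon\psi\in\DMR(\QQ[\varepsilon]/\varepsilon^2)$. For
a Lie series $\psi$ put
$$s_\psi(v):=\psi v+D_\psi(v),$$
where $D_\psi$ is the derivation with $D_\psi(x)=0$ and
$D_\psi(y)=[y,\psi]$.

\begin{thm}[Racinet \cite{Racinet}]\label{racinet}
Let $\Phi,\Phi'\in\DMR(R)$ satisfy $Z_\Phi(2)=Z_{\Phi'}(2)$. Then there
exists $\psi\in\prod_{n\ge3}\dmr^n\otimes R$ such that
$\Phi=\exp(s_\psi)(\Phi')$.
\end{thm}

\begin{thm}[Schneps \cite{Schneps12}, \cite{Schneps25}, Enriquez-Furusho
\cite{EF}]\label{incl}
For every $\psi\in\dmr^n$ there exists a Lie polynomial $\chi$ such that
$(\psi,\chi)\in\krv$.
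\end{thm}

In \cite{Schneps12} this is deduced from a relation announced by Ecalle,
which is proved independently in \cite{Schneps25} and \cite{EF}.

\begin{thm}[Brown \cite{Brown}]\label{brown}
Let $\mathcal H$ be the graded algebra of motivic multiple zeta values
$\zm(\bk)$.

i) $\mathcal H$ is a polynomial algebra on homogeneous generators, which
can be chosen to include $\zm(2)$ and all $\zm(2r+1)$, $r\ge1$.

ii) Formula (\ref{zagier}) holds for $\zm$.
\end{thm}

Part i) follows from Brown's isomorphism of $\mathcal H$ with
$\QQ[f_2]\otimes\QQ\langle f_3,f_5,\ldots\rangle$, since a shuffle algebra
is a polynomial algebra on the Lyndon words. We also use the standard fact
that the generating series of the $\zm(\bk)$ satisfies the associator
relations. In particular, the $\zm(\bk)$ satisfy the duality relation and
the regularized double shuffle relations, see \cite{Furusho} and
\cite{Souderes}.

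\subsection{Zagier's formula}\label{formula}

\begin{thm}\label{compare}
Let $\Phi,\Phi'\in\DMR(R)$, and assume that $Z_\Phi(n)=Z_{\Phi'}(n)$ for
$n=2$ and for all odd $n\ge3$. Then $(\Phi|w)=(\Phi'|w)$ for every word
$w$ of block degree at most one.
\end{thm}

\begin{proof}
By Theorem \ref{racinet}, $\Phi=\exp(s_\psi)(\Phi')$ with
$\psi=\sum_{n\ge3}\psi_n$ and $\psi_n\in\dmr^n\otimes R$. The operator
$s_\psi$ raises the degree in $y$ by at least one, and the part of $\Phi'$
which is free of $y$ is $1$. Comparing the terms of degree one in $y$ gives
$$Z_\Phi(n)=Z_{\Phi'}(n)+Z_\psi(n).$$
So $Z_\psi(n)=0$ for odd $n$. For even $n$ the same holds by Theorem
\ref{incl} and Proposition \ref{ham} i). Thus each $\psi_n$ is an
$R$-linear combination of elements $\psi'\in\dmr^n$ with $Z_{\psi'}(n)=0$.
By Theorems \ref{incl} and \ref{blocktwo}, every word $w$ occurring in
$\psi$ satisfies $e(ywx)\ge2$ and $e(xwy)\ge2$.

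Let $v=v_1\cdots v_k$ be any word, and put $v_0:=y$ and $v_{k+1}:=x$. The
definition of $s_\psi$ can be rewritten as
$$s_\psi(v)=\sum_{i=0}^k\epsilon_i\,v_1\cdots v_i\,\psi\,v_{i+1}\cdots v_k,
\qquad\epsilon_i=\begin{cases}
1&\mbox{if }(v_i,v_{i+1})=(y,x),\\
-1&\mbox{if }(v_i,v_{i+1})=(x,y),\\
0&\mbox{if }v_i=v_{i+1}.\end{cases}$$
If a word $v'$ occurs in $s_\psi(v)$, then $yv'x$ therefore contains a
subword $ywx$ or $xwy$, where $w$ occurs in $\psi$. Hence $v'$ has block
degree at least two. Since $\Phi-\Phi'$ lies in the image of $s_\psi$, the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Z=Z_\Phi$. By Theorem \ref{brown} i) there is an algebra homomorphism
$\mathcal H\to R$ which sends $\zm(n)$ to $Z(n)$ for $n=2$ and for all odd
$n\ge3$. It maps the generating series of the motivic multiple zeta values
to an element $\Phi'\in\DMR(R)$. Both asserted identities hold for
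$Z_{\Phi'}$, by motivic duality and Theorem \ref{brown} ii).

Now $Z$ and $Z_{\Phi'}$ agree on the indices $(2r+1)$ by construction. The
other indices in the identities have the words
$$(xy)^b\,x^2y\,(xy)^a,\qquad(xy)^{a+1}\,y\,(xy)^b,\qquad(xy)^k,$$
of block degrees $1$, $1$ and $0$. On these, $Z$ and $Z_{\Phi'}$ agree by
Theorem \ref{compare}.
\end{proof}

\subsection{The linearized formula}\label{linear}

\begin{proof}[Proof of Theorem \ref{main2} ii)]
Consider the homomorphism $\mathcal H\to\QQ[\varepsilon]/\varepsilon^2$
which sends $\zm(2r+1)$ to $\varepsilon$ and the other generators of
Theorem \ref{brown} i) to zero. It maps the motivic generating series to
$1+\varepsilon\psi_0$, where $\psi_0\in\dmr^{2r+1}$ and
$Z_{\psi_0}(2r+1)=1$. The asserted identities hold for $\psi_0$, by motivic
duality and Theorem \ref{brown} ii). By Theorem \ref{incl}, there is a
$\chi_0$ with $(\psi_0,\chi_0)\in\krv$. Theorem \ref{blocktwo} applies to
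$$(\psi,\chi)-Z_\psi(2r+1)\,(\psi_0,\chi_0).$$
So $\psi$ and $Z_\psi(2r+1)\psi_0$ have the same coefficients in block
degree one.
\end{proof}

The denominators in Zagier's formula now give an arithmetic restriction on
all Kashiwara-Vergne derivations:

\begin{cor}
Let $(\psi,\chi)\in\krv$ have degree $2r+1\ge3$, and assume that all words
have integer coefficients in $\psi$. Then $2^{2r-2}$ divides
$r\cdot(\psi|x^{2r}y)$.
\end{cor}

\begin{proof}
One has $c^r_{r-1,0}=(-1)^r(2-4r+2^{2-2r}r)$, and
$c^r_{r-1,0}\,Z_\psi(2r+1)$ is an integer by Theorem \ref{main2} ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, The
Goldman-Turaev Lie bialgebra in genus zero and the Kashiwara-Vergne
problem, {\em Adv. Math.} 326 (2018), 1--53.

\bibitem{AT} A. Alekseev and C. Torossian, The Kashiwara-Vergne conjecture
and Drinfeld's associators, {\em Ann. of Math.} 175 (2012), 415--463.

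\bibitem{Anderson} G. W. Anderson, A short proof of Selberg's generalized
beta formula, {\em Forum Math.} 3 (1991), 415--417.

\bibitem{Brown} F. Brown, Mixed Tate motives over $\mathbb Z$, {\em Ann. of
Math.} 175 (2012), 949--976.

\bibitem{BCK} A. Burmester, N. Confurius and U. K\"uhn, AGZT-Lectures on
formal multiple zeta values, preprint, 2024.

\bibitem{Charlton} S. Charlton, The alternating block decomposition of
iterated integrals and cyclic insertion on multiple zeta values, {\em Q. J.
Math.} 72 (2021).

\bibitem{DR1} M. Dettweiler and S. Reiter, An algorithm of Katz and its
application to the inverse Galois problem, {\em J. Symbolic Comput.} 30
(2000), 761--798.

\bibitem{DR2} M. Dettweiler and S. Reiter, On the middle convolution, arXiv
preprint, 2003.

\bibitem{Drinfeld} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras
and on a group that is closely connected with
$\mathrm{Gal}(\overline{\QQ}/\QQ)$, {\em Leningrad Math. J.} 2 (1991),
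829--860.

\bibitem{EF} B. Enriquez and H. Furusho, Double shuffle Lie algebra and
special derivations, arXiv:2505.02265.

\bibitem{Furusho} H. Furusho, Double shuffle relation for associators,
{\em Ann. of Math.} 174 (2011), 341--360.

\bibitem{Hirose} M. Hirose, Confluence relations, Hoffman basis over
$\mathbb Z_{(2)}$, and the Deligne-Drinfeld conjecture, arXiv:2610.23719.

\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, Derivation and double
shuffle relations for multiple zeta values, {\em Compos. Math.} 142 (2006),
307--338.

\bibitem{Katz} N. M. Katz, {\em Rigid local systems}, Ann. of Math. Studies
139, Princeton University Press, 1996.

\bibitem{KM} H. Kawamura and T. Maesaka, Kashiwara-Vergne relation for
multiple zeta values, arXiv:2611.37319.

\bibitem{Keilthy} A. Keilthy, Motivic multiple zeta values and the block
filtration, {\em J. Number Theory} 238 (2022).

\bibitem{Li} Z. Li, Another proof of Zagier's evaluation formula of the
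multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$, {\em Math. Res.
Lett.} 20 (2013), 947--950.

\bibitem{LiOZ} Z. Li, Regularized double shuffle and Ohno-Zagier relations
of multiple zeta values, {\em J. Number Theory} 133 (2013).

\bibitem{LQ} Z. Li and C. Qin, Some relations deduced from regularized
double shuffle relations of multiple zeta values, {\em Int. J. Number
Theory} 17 (2021).

\bibitem{Markarian} N. Markarian, Multiplicative convolution and double
shuffle relations, arXiv:2604.26357.

\bibitem{OpenAI} OpenAI, The Deligne-Drinfeld conjecture, preprint, 2026,
github.com/openai/math.

\bibitem{Racinet} G. Racinet, Doubles m\'elanges des polylogarithmes
multiples aux racines de l'unit\'e, {\em Publ. Math. IH\'ES} 95 (2002),
185--231.

\bibitem{Schneps12} L. Schneps, Double shuffle and Kashiwara-Vergne Lie
algebras, {\em J. Algebra} 367 (2012), 54--74.

\bibitem{Schneps25} L. Schneps, The double shuffle Lie algebra injects into
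the Kashiwara-Vergne Lie algebra, arXiv:2504.14293.

\bibitem{Souderes} I. Soud\`eres, Motivic double shuffle, {\em Int. J.
Number Theory} 6 (2010), 339--370.

\bibitem{Terasoma} T. Terasoma, Brown-Zagier relation for associators,
preprint, 2013.

\bibitem{Willwacher} T. Willwacher, The Deligne-Drinfeld conjecture after
OpenAI, arXiv:2610.15592.

\bibitem{Zagier} D. Zagier, Evaluation of the multiple zeta values
$\zeta(2,\ldots,2,3,2,\ldots,2)$, {\em Ann. of Math.} 175 (2012),
977--1000.

\end{thebibliography}

\end{document}
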